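\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{The topological type of the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

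\subjclass[2020]{14D06, 14H60, 14C34, 32S15, 58K15}
\keywords{Hitchin fibration, topological equivalence, Thom regularity, Torelli theorem}

\begin{abstract}
We classify Hitchin fibrations up to homeomorphisms of the source and of the target, except in the case of genus two and rank two. The underlying continuous map determines the rank, the degree up to sign modulo the rank, and the curve up to complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic family of varieties contains only finitely many topological types, and Fukuda \cite{Fu} proved the same for polynomial functions of bounded degree. For maps to a target of higher dimension this can fail. Thom \cite{Th} and Nakai \cite{Na1} constructed families of polynomial maps whose topological type varies continuously. The cause is the failure of Thom's regularity condition, also called blowing-up, see \cite{Sa}.

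We study this question for the Hitchin fibration \cite{Hi}. Let $C$ be a smooth connected complex projective curve of genus $g\ge 2$, with canonical bundle $K$. Let $M$ be the moduli space of semistable Higgs bundles $(E,\theta)$ on $C$ of rank $r\ge 2$ and degree $d$. The characteristic polynomial of $\theta : E\to E\otimes K$ defines the proper map
\[
h=h_{C,r,d} : M\longrightarrow B:=\bigoplus_{i=1}^{r}H^0(C,K^i).
\]

Much of its topology is known to be insensitive to $C$ and to $d$. By non-abelian Hodge theory, the homeomorphism type of $M$ does not depend on the complex structure of $C$. De Cataldo and Maulik \cite{dCM} proved that the perverse filtration defined by $h$ is locally constant in families of curves. With Shen and Zhang \cite{dCMSZ}, they proved that the cohomology ring of $M$, with this filtration, is the same for all $d$ coprime to $r$. In the opposite direction, the Torelli theorem of Biswas and G\'omez \cite{BG} recovers $C$ from the moduli space with fixed determinant, but it needs the structure of algebraic variety. These results do not decide whether the map $h$ itself changes, in the following sense.

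\begin{definition}\label{d:equiv}
Two maps $h:M\to B$ and $h':M'\to B'$ are \emph{topologically equivalent} if there are homeomorphisms $\Phi:M\to M'$ and $\varphi:B\to B'$ such that $h'\circ\Phi=\varphi\circ h$.
\end{definition}

No compatibility with orientations or with the $\bC^*$-actions is required, and we do not assume $\varphi(0)=0$. Two questions arise:

\smallskip
\noindent (i) does the topological type of $h_{C,r,d}$ depend on the degree $d$?

\noindent (ii) does it depend on the complex structure of $C$, even for a general curve?
\smallskip

Theorem \ref{t:degree} answers (i): \emph{the topological type determines $d$ up to sign modulo $r$.} Theorem \ref{t:curve} answers (ii): \emph{if $(g,r)\ne(2,2)$, it determines $r$, and it determines $C$ up to complex conjugation.} Together they give the classification, Theorem \ref{t:class}:

\smallskip
\emph{For $(g,r)\neq(2,2)$, the maps $h_{C,r,d}$ and $h_{C',r',d'}$ are topologically equivalent if and only if $r'=r$, $d'\equiv\pm d \pmod r$, and $C'$ is isomorphic to $C$ or to its conjugate $\overline{C}$.}
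\smallskip

The rank and the degree need not be coprime, and there is a version for $\mathrm{SL}_r$ (Corollary \ref{c:sl}). In particular, the Hitchin fibrations of a given genus, rank and degree have uncountably many topological types, although they all have the same total space. The dependence on the curve remains open for $g=r=2$, see Remark \ref{r:open}.

\medskip

The proof exploits the blowing-up of $h$ along the nilpotent cone $h^{-1}(0)$. A nearby fibre approaches a multiple component of the cone in several sheets, and one may ask at which points these sheets stay apart. This is a topological question. Theorem \ref{t:local} shows that the answer records the limit of the ramification points of the spectral curves. An equivalence therefore induces a continuous map from a dense open subset of $C$ to $C'$ which respects branch divisors. Abel's theorem forces it to be holomorphic or antiholomorphic. This last step is a variant of Nakai's rigidity theorem for algebraic webs \cite{Na2}, and we prove the version we need.

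\section{Sheets of a multiple fibre}\label{s:sheets}

Let $f:Y\to\bC^n$ be a holomorphic map on a complex manifold. We call $y\in Y$ \emph{plain} if the fibre $F$ through $y$, with its reduced structure, is a submanifold of codimension $n$ near $y$. Choose coordinates $(z,w)$ centred at $y$ with $F=\{w=0\}$. Here $z$ may be any holomorphic map which restricts to a coordinate system on $F$.

The germ $(z,f)$ at $y$ is finite. Its degree $m(y)$ is the local degree of $w\mapsto f(0,w)$, that is, the multiplicity of the fibre at $y$. It is locally constant on the plain points of $F$. By a \emph{box} we mean a product $P\times Q$ of polydiscs centred at $0$, relatively compact in the chart. If $B_0$ is a small enough ball centred at $f(y)$, the restriction of $(z,f)$ to the box is a branched covering of degree $m(y)$ over $P\times B_0$.

\begin{definition}\label{d:split}
A sequence $b_k\to f(y)$ \emph{splits at} the plain point $y$ if there are a neighbourhood $\Omega$ of $y$ and $m=m(y)$ sequences $y_k^1,\dots,y_k^m$ tending to $y$ such that, for large $k$, these points lie in $m$ distinct connected components of $\Omega\cap f^{-1}(b_k)$.
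\end{definition}

The condition persists when $\Omega$ is shrunk.

\begin{lemma}\label{l:sheets}
Let $y$ be a plain point of $f$.
\begin{enumerate}
\item The number $m(y)$ and the splitting of a sequence at $y$ are preserved by any topological equivalence which takes $y$ to a plain point. They are also preserved by pulling $f$ back along a holomorphic submersion.
\item If the image of $df_y$ has codimension $c$, then $m(y)\ge 2^c$.
\item A sequence $b_k\to f(y)$ splits at $y$ if and only if, for some box and all large $k$, every fibre of
\begin{equation}\label{eq:proj}
z: f^{-1}(b_k)\cap(P\times Q)\to P
\end{equation}
consists of $m(y)$ distinct points. The box may then be taken arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{example}
Let $f(x,u,\alpha)=(\alpha,u^2-\alpha x)$, a relative of the classical examples of blowing-up in \cite{Sa}. Its zero fibre is the $x$-axis, with multiplicity $2$. The fibre over $(\alpha,\beta)$, $\alpha\neq0$, is the double cover $u^2=\alpha x+\beta$ of this axis. A sequence $(\alpha_k,\beta_k)\to 0$ with $-\beta_k/\alpha_k\to c$ splits at every point of the axis except $x=c$. So the topology of $f$ ties each point of the zero fibre to a direction in the target.
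\end{example}

\subsection{Proof of Lemma \ref{l:sheets}}
(a) The direct limit of the groups $H^{2n}(\Omega,\Omega\setminus F;\bZ)$ over the neighbourhoods $\Omega$ of $y$ is $\bZ$. The generator of $H^{2n}(\bC^n,\bC^n\setminus\{f(y)\};\bZ)$ pulls back to $\pm m(y)$. Hence $m(y)$ is a topological invariant, and then so is the condition of Definition \ref{d:split}. Pulling back along a submersion amounts locally to taking the product of $Y$ with a ball, which affects neither.

(b) In suitable linear coordinates on the target, $c$ components of $f(0,w)-f(y)$ vanish to order at least $2$. The degree of a finite germ is at least the product of the orders of its components.

(c) If every fibre of \eqref{eq:proj} has $m(y)$ points, then \eqref{eq:proj} is an unbranched covering of a polydisc. It has $m(y)$ components, and their points over $z=0$ tend to $y$. Conversely, suppose that the sequence splits, and take any box inside $\Omega$. For large $k$ the map \eqref{eq:proj} is proper and open, so each connected component of its source maps onto $P$. There are at least $m(y)$ components, and no fibre has more than $m(y)$ points. \qed

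\section{The Hitchin map near a singular fibre}\label{s:local}

Set $n:=\dim B=r^2(g-1)+1$ and $F_b:=h^{-1}(b)$. We use the following standard facts \cite{Hi,La,Ni,Si}. The variety $M$ is irreducible of dimension $2n$. Its stable locus $M^s$ is open and smooth, and locally carries a universal family. Every fibre $F_b$ has pure dimension $n$.

A strictly semistable point of $F_b$ is represented by a direct sum of semistable Higgs bundles, of ranks $r_1+r_2=r$. There are finitely many possibilities for their characteristic polynomials, so such points form a set of dimension at most $(r_1^2+r_2^2)(g-1)+2<n$. By a plain point of $h$ we mean a plain point of $h|_{M^s}$. It follows that \emph{the plain points are open and dense in every fibre.} All topological terms refer to the classical topology.

\subsection{Spectral curves}
We refer to \cite{BNR} for the following constructions. Let $\pi:X=T^*C\to C$ be the projection, and $t$ the tautological section of $\pi^*K$. We identify $C$ with the zero section. For $b\in B$, let $\chi_b$ be the monic polynomial of degree $r$ in $t$ with coefficients $b$. It defines the spectral curve $S_b\subset X$, and
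\[
\cA_b:=\pi_*\cO_{S_b}=\cO\oplus K^{-1}\oplus\dots\oplus K^{1-r}.
\]

The curve $S_b$ is reduced for $b$ in a dense open set. In that case the equations $\chi_b=\partial_t\chi_b=0$ define the \emph{ramification cycle} $R(b)$. Its image $\Delta(b):=\pi_*R(b)$ is the divisor of the discriminant of $\chi_b$, and belongs to $|r(r-1)K|$. Both have degree
\begin{equation}\label{eq:e}
e:=2r(r-1)(g-1)=2(n-1)\Bigl(1-\frac1r\Bigr).
\end{equation}
Limits of cycles are taken in $\Sym^eX$, and $|R|$ denotes the support of a cycle $R$. If $(b_k)$ is bounded, then $R(b_k)$ has a convergent subsequence.

Let $W\subset S_b$ be a subscheme of finite length $\ell$, with ideal $I_W\subset\cO_{S_b}$, and let $A$ be a line bundle on $C$. Multiplication by $t$ makes
\[
E(b,W,A):=\pi_*I_W\otimes A
\]
a Higgs bundle with characteristic polynomial $\chi_b$ and degree $r\deg A-r(r-1)(g-1)-\ell$. This degree equals $d$ for a suitable $A$ if and only if $\ell\equiv-d\pmod r$.

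A Higgs bundle is \emph{generically regular} if $\theta$ has a cyclic vector over the function field of $C$. Such a vector identifies $E$ with $\cA_b$ generically. After clearing poles, $E$ becomes an $\cA_b$-submodule of finite colength in some $\cA_b\otimes A$. So the generically regular Higgs bundles are exactly those of the form $E(b,W,A)$.

We call $\xi\in S_b$ \emph{ordinary of multiplicity $\mu$} if $S_b=\{u^\mu=0\}$ in some coordinates $(x,u)$ centred at $\xi$, where $x$ is a coordinate on $C$. All but finitely many points of $S_b$ are ordinary.

\begin{definition}\label{d:good}
A finite subscheme $W\subset S_b$ is \emph{good} if each point $\xi_i$ of its support is ordinary, of multiplicity $\mu_i$, and the ideal of $W$ in $X$ at $\xi_i$ has the form
\[
(x-\gamma_i^0(u),\,u^{j_i}),
\]
where $\gamma_i^0$ is a polynomial of degree less than $j_i$ with $\gamma_i^0(0)=0$. Then $1\le j_i\le\mu_i$, and we call $\xi_i$ \emph{active} if $j_i<\mu_i$. A point of $F_b$ is \emph{good} if it is stable and of the form $E(b,W,A)$ with $W$ good.
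\end{definition}

The active points are those where $I_W$ needs two generators. Equivalently, they are the eigenvalues of $\theta$ which have an eigenspace of dimension $2$. So they depend only on the Higgs bundle.

\begin{theorem}\label{t:local}
Let $p=E(b,W,A)$ be a good point of $F_b$ with $s$ active points.
\begin{enumerate}
\item The point $p$ is plain, and $m(p)=\prod_i\binom{\mu_i}{j_i}$.
\item A neighbourhood of $p$ in $F_b$ consists of good points with $s$ active points. These define a holomorphic submersion from the neighbourhood to the smooth part of $(S_{b,\mathrm{red}})^s$.
\item Let $b_k\to b$, with $S_{b_k}$ reduced and $R(b_k)\to R$. Then $(b_k)$ splits at $p$ if and only if no active point of $p$ belongs to $|R|$.
\end{enumerate}
\end{theorem}

For the nilpotent cone, the formula in (a) is due to Hausel and Hitchin \cite{HH}. Components and multiplicities of Hilbert schemes of non-reduced plane curves were determined by Luan \cite{Lu}, and Bai and Fang \cite{BF} applied this to generically regular components of nilpotent cones. Our main tool is (c). We derive all three statements from one local model, using the Abel map in the manner of Altman and Kleiman \cite{AK}.

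\subsection{Proof of Theorem \ref{t:local}}
Add to $W$ the whole fibres of $S_b$ over general points $y_1,\dots,y_N\in C$, and replace $A$ by $A(\sum y_i)$. This does not change the Higgs bundle $E$, the subscheme remains good, and the new points are not active. For large $N$ we have
\begin{equation}\label{eq:vanish}
H^1(C,E^\vee\otimes A\otimes K^{1-r})=0.
\end{equation}
Let $\ell$ be the length of the enlarged $W$. Let $\cH\subset B\times\Hilb^\ell X$ be the reduced variety of pairs $(c,Z)$ with $Z\subset S_c$ and $E(c,Z,A)$ stable. Its projection to $B$ decomposes as
\[
f:\ \cH\stackrel{a}{\longrightarrow}M^s\stackrel{h}{\longrightarrow}B,\qquad a(c,Z)=E(c,Z,A).
\]

\begin{lemma}\label{l:abel}
Near $(b,W)$, the variety $\cH$ is smooth and $a$ is a submersion.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}:\cA_c\to K^{1-r}$ be the last projection. The pairing $(v,v')\mapsto\mathrm{pr}(vv')$ is perfect, since its matrix in the basis $1,t,\dots,t^{r-1}$ is anti-triangular with $1$ on the anti-diagonal. A Higgs bundle $E_1$ with characteristic polynomial $\chi_c$ is an $\cA_c$-module, by Cayley--Hamilton. Composition with $\mathrm{pr}$ therefore gives an isomorphism
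\[
\Hom_{\cA_c}(E_1,\cA_c\otimes A)\simeq H^0(C,E_1^\vee\otimes A\otimes K^{1-r}),
\]
and this holds in families. By \eqref{eq:vanish}, these spaces form a vector bundle over a neighbourhood $V$ of $p$ which carries a universal family. The injective homomorphisms form an open subset $\mathcal P$ of its projectivisation. Their cokernels form a flat family, which defines a holomorphic map $\mathcal P\to a^{-1}(V)$. The inclusions $\pi_*I_Z\otimes A\subset\cA_c\otimes A$ define the inverse map, because a stable Higgs bundle has only scalar automorphisms.
\end{proof}

By Lemmas \ref{l:abel} and \ref{l:sheets}(a), we may work with $f$ at $(b,W)$. A subscheme $Z$ close to $W$ is given near $\xi_i$ by a unique ideal
\[
(x-\gamma_i(u),\,q_i(u)),\qquad \deg\gamma_i<j_i,\quad q_i \text{ monic of degree } j_i .
\]
The coefficients of the $\gamma_i$ and the $q_i$ are coordinates on $\Hilb^\ell X$. The inclusion $Z\subset S_c$ means that each $q_i$ divides the holomorphic function
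\begin{equation}\label{eq:roots}
u\longmapsto\chi_c(\gamma_i(u),u).
\end{equation}
For $(c,\gamma_i)$ close to $(b,\gamma_i^0)$, this function has $\mu_i$ zeros near $0$, counted with multiplicity. For $c=b$ they are all equal to $0$.

The reduced fibre of $f$ is thus $\{q_i=u^{j_i}\text{ for all }i\}$, and $z:=(\gamma_i-\gamma_i^0)_i\in\bC^\ell$ is a coordinate system on it. Its points are good subschemes, whose active points have coordinates $x=\gamma_i(0)$. The germ $(z,f)$ is finite and surjective, so $\dim\cH=\ell+n$ and $(b,W)$ is plain. Since $a$ is a submersion, we get (b) and the first claim of (a).

The number of preimages of $(z,c)$ under $(z,f)$ is $\prod\binom{\mu_i}{j_i}$ if the zeros of \eqref{eq:roots} are distinct for every active $\xi_i$. It is smaller otherwise. The first case occurs when $S_c$ is reduced and the constant terms of the $\gamma_i$ are general. This proves (a).

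By Lemma \ref{l:sheets}(c), the sequence $(b_k)$ splits at $(b,W)$ if and only if each active $\xi_i$ satisfies:

\smallskip
\noindent $(*)$ for all $\gamma_i$ in a fixed neighbourhood of $\gamma_i^0$ and all large $k$, the curve $x=\gamma_i(u)$ meets $S_{b_k}$ in $\mu_i$ distinct points near $\xi_i$.
\smallskip

Suppose that $\xi_i\notin|R|$. In a fixed bidisc around $\xi_i$ and for large $k$, the curve $S_{b_k}$ is then a disjoint union of $\mu_i$ graphs $u=\lambda(x)$, which tend uniformly to $u=0$. By Rouch\'e's theorem applied to $u-\lambda(\gamma_i(u))$, each graph meets each curve $x=\gamma_i(u)$ exactly once. So $(*)$ holds.

Conversely, assume $(*)$, and apply it to $\gamma_i=\gamma_i^0+\text{const}$. In the coordinates $\tilde x=x-\gamma_i^0(u)$ and $u$, the curve $S_{b_k}$ is a disjoint union of $\mu_i$ graphs over a fixed disc. The fibres of $\pi$ are the curves $\tilde x=\text{const}-\gamma_i^0(u)$. By the same argument, those close to $\xi_i$ meet $S_{b_k}$ in $\mu_i$ distinct points near $\xi_i$, for all large $k$. Hence $\xi_i\notin|R|$. This proves (c). \qed

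\subsection{Existence of good points}
A topological equivalence is not known in advance to preserve good points. The next lemma shows that a small multiplicity is enough to find them.

\begin{lemma}\label{l:dense}
Let $p$ be a plain point of $F_b$.
\begin{enumerate}
\item If $p$ is generically regular, then it is a limit of good points of $F_b$.
\item Otherwise $m(p)\ge 2^{(2r-1)(g-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Stability is an open condition, so it suffices to show that the good subschemes are dense in $\Hilb^\ell S_b$. We use induction on $\ell$ and the dimension count of \cite{AIK}. Suppose that a nonempty open set $O$ contains no good subscheme. By induction, each member of $O$ is supported at a single point.

The scheme $\Hilb^\ell X$ is smooth of dimension $2\ell$ \cite{Fo}, and $\Hilb^\ell S_b$ is cut out in it locally by $\ell$ equations. So $O$ has dimension at least $\ell$ at each point. The subschemes of $X$ of length $\ell$ supported at a given point form an irreducible variety of dimension $\ell-1$ \cite{Br}. Hence some member of $O$ is supported at an ordinary point $\xi$, and the members of $O$ supported at $\xi$ form a set of dimension $\ell-1$. This set must meet the nonempty Zariski open set of ideals of the form $(x-\gamma(u),u^\ell)$. Such a member is good, a contradiction.

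(b) For every $x\in C$, the endomorphism $\theta_x$ has no cyclic vector. So it has an eigenvalue $\lambda$ with an eigenspace of dimension at least $2$. The function $\det(\lambda-\theta_x)$ on $M^s$ then has zero differential at $p$. This function is the composite of $h$ with the affine function $c\mapsto\chi_c(x,\lambda)$, whose linear part restricts on $H^0(K^r)$ to evaluation at $x$. Since $x$ is arbitrary, the image of $dh_p$ meets $H^0(K^r)$ only in $0$. As $\dim H^0(K^r)=(2r-1)(g-1)$, Lemma \ref{l:sheets}(b) applies.
\end{proof}

\begin{lemma}\label{l:stable}
Let $W\subset S_b$ have length $\ell\le r$. If $\ell=r$ and $g=2$, assume that $W$ is not contained in the graph of a holomorphic $1$-form. Then $E(b,W,A)$ is stable.
\end{lemma}

\begin{proof}
We may take $A=\cO$. Since $E$ is generically a cyclic module, a Higgs quotient bundle of rank $s$, with $0<s<r$, corresponds to a monic factor of $\chi_b$ of degree $s$. The coefficients of this factor are holomorphic, so it defines a spectral curve $S\subset S_b$. The quotient is the image of $\pi_*I_W$ in $\pi_*\cO_S$. Its colength there is the length $\ell_S\le\ell$ of $W\cap S$. The slope of the quotient minus the slope of $E$ is
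\[
(r-s)(g-1)-\frac{\ell_S}{s}+\frac{\ell}{r}\ \ge\ (r-s)\Bigl(g-1-\frac{\ell}{rs}\Bigr)\ \ge\ 0 .
\]
Equality throughout would force $g=2$, $\ell=r$, $s=1$ and $W\subset S$, which is excluded.
\end{proof}

\section{Dependence on the degree}

We can now answer question (i). Let $\underline m(b)$ be the least value of $m$ on the plain points of $F_b$, that is, the least multiplicity of a component of this fibre.

\begin{theorem}\label{t:degree}
Let $\kappa\equiv-d\pmod r$, with $0\le\kappa<r$. Then
\[
\max_{b\in B}\ \underline m(b)=\binom r\kappa .
\]
If $h_{C,r,d}$ and $h_{C',r,d'}$ are topologically equivalent, then $d'\equiv\pm d\pmod r$.
\end{theorem}

\begin{proof}
Given $b$, choose a fibre of $\pi$ which meets $S_b$ only at ordinary points. Their multiplicities $\mu_i$ add up to $r$. Choose $0\le j_i\le\mu_i$ with sum $\kappa$, and let $W$ be defined by the ideals $(x,u^{j_i})$. By Lemma \ref{l:stable} we get a good point of $F_b$. Theorem \ref{t:local}(a) gives $\underline m(b)\le\prod\binom{\mu_i}{j_i}\le\binom r\kappa$.

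Now let $p$ be a plain point of $F_0$. If $p$ is not generically regular, then $m(p)\ge2^{2r-1}>\binom r\kappa$ by Lemma \ref{l:dense}(b). Otherwise $p$ has the multiplicity of a nearby good point, by Lemma \ref{l:dense}(a). So $m(p)=\prod\binom r{j_i}$ with $\sum j_i\equiv\kappa\pmod r$. We have
\[
\binom ri\binom rj\ge\binom r{i+j}\ \text{ if } i+j\le r,\qquad
\binom ri\binom rj\ge\binom r{i+j-r}\ \text{ if } i+j\ge r .
\]
Indeed, a subset of $\{1,\dots,r\}$ counted on the right is the union, respectively the intersection, of a subset of size $i$ and a subset of size $j$. By induction $m(p)\ge\binom r\kappa$, which proves the formula.

Under a topological equivalence $\Phi$, the plain points whose images are plain form a dense open subset of each fibre. Since $m$ is locally constant, Lemma \ref{l:sheets}(a) shows that $\underline m$ is preserved. Thus $\binom r\kappa=\binom r{\kappa'}$, and $\kappa'$ equals $\kappa$ or $r-\kappa$.
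\end{proof}

\section{Dependence on the curve}

This section deals with question (ii). Primed symbols refer to a second Hitchin map $h'=h_{C',r',d'}$, with $g',r'\ge2$.

\begin{theorem}\label{t:curve}
Let $(g,r)\neq(2,2)$. If $h_{C,r,d}$ and $h_{C',r',d'}$ are topologically equivalent, then $r'=r$, and $C'$ is isomorphic to $C$ or to $\overline C$.
\end{theorem}

\subsection{Continuous maps which respect a linear system}
Nakai \cite{Na2} proved that the web of hyperplanes dual to a projective curve of large enough degree is topologically rigid. Our map will be defined only on a dense open set, and will respect linear equivalence only up to torsion. We therefore give a direct argument.

We shall use the following observation several times. \emph{If $U\subset C$ is open and dense, then the reduced divisors supported in $U$ are dense in any base point free linear system of positive degree.} Indeed, each member lies in a base point free pencil. The corresponding finite map $C\to\bP^1$ sends $C\setminus U$ and the ramification points to a closed nowhere dense set.

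\begin{lemma}\label{l:rigid}
Let $C$ and $C'$ have the same genus $g\ge2$, and let $L$ be very ample on $C$. Let $U\subset C$ be open and dense, and let $\tau:U\to C'$ be continuous with finite fibres. Suppose that, for some integer $\nu\ge1$, the linear equivalence class of $\nu\,\tau_*D$ is the same for all reduced $D\in|L|$ supported in $U$. Then $C'$ is isomorphic to $C$ or to $\overline C$.
\end{lemma}

\begin{proof}
Let $J'$ be the Jacobian of $C'$, and let $\iota:C'\to J'$ be $\nu$ times an Abel--Jacobi map. The curve $\Gamma=\iota(C')$ generates $J'$, so its normalisation has genus at least $g$. By the Hurwitz formula, this normalisation is $C'$. The Gauss map of $\Gamma$ is the canonical map of $C'$, so it is finite.

The map $v=\iota\circ\tau$ is not constant, and there is $v_0\in J'$ such that
\begin{equation}\label{eq:abel}
\sum_{x\in D}v(x)=v_0
\end{equation}
for all reduced $D\in|L|$ supported in $U$. In local computations we lift $v$ to $\bC^g$.

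\smallskip
\emph{The map $v$ extends smoothly to $C$.} Fix $x_0\in C$. Since $|L-x_0|$ is base point free, there is a section $s_0$ of $L$ with reduced divisor $x_0+x_1+\dots+x_N$, where $x_1,\dots,x_N\in U$. Choose a section $s_1$ which vanishes at $x_0$ and at no other $x_i$, and a section $s_2$ with $s_2(x_0)\ne0$. For $(x,u)$ near $(x_0,0)\in C\times\bC$, the section
\[
s_0+us_1-\frac{(s_0+us_1)(x)}{s_2(x)}\,s_2
\]
has divisor $x+\sum_{i\ge1}x_i(x,u)$. The functions $x_i(x,u)$ are holomorphic, and $\partial x_i/\partial u\neq0$ because $s_1(x_i)\ne0$. For $x\in U$, equation \eqref{eq:abel} reads
\[
v(x)=v_0-\sum_{i\ge1}v(x_i(x,u)).
\]
The right side is continuous on a whole bidisc. By density it does not depend on $u$, and it extends $v$ continuously near $x_0$. Integrate it in $u$ against a smooth bump function of integral $1$, and take $x_i$ as the variable of integration in the $i$-th term. Then $x$ occurs only in a smooth kernel, so the extension is smooth. By continuity, $v(C)\subset\Gamma$, and \eqref{eq:abel} holds for every $D\in|L|$, with multiplicities.

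\smallskip
\emph{The map $v$ is harmonic.} A general tangent hyperplane to a smooth nonlinear projective curve has a single, simple tangency. So for a dense set of points $x_0$ there is a divisor in $|L|$ of the form $2x_0+D_0$, with $D_0$ reduced and not containing $x_0$. Take a base point free pencil through it. The corresponding map to $\bP^1$ has the form $w=z^2$ at $x_0$, and it is unramified at the points of $D_0$. By \eqref{eq:abel},
\[
v(z)+v(-z)=\psi(z^2)
\]
with $\psi$ smooth. Applying $\partial_z\partial_{\bar z}$ at $z=0$ gives $v_{z\bar z}(x_0)=0$. By density $v$ is harmonic on $C$, hence real analytic, and so it is not constant on any disc.

\smallskip
\emph{The map $v$ is holomorphic or antiholomorphic.} Suppose that neither $\partial v$ nor $\bar\partial v$ vanishes identically. There is then a disc on which $v_z$ and $v_{\bar z}$ have no zeros and $v$ avoids the singular points of $\Gamma$. Both vectors span the complex tangent line of $\Gamma$ at $v$. The first is holomorphic in $z$ and the second is antiholomorphic. So the composite of $v$ with the Gauss map is constant on the disc, and therefore so is $v$. This is a contradiction.

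Thus $v$ lifts to a non-constant holomorphic map from $C$ or $\overline C$ to $C'$. It is an isomorphism, since the genera are equal and at least $2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:curve}}
Let $(\Phi,\varphi)$ be the equivalence. By invariance of dimension, $n=n'$. Since $n=5$ only for $(g,r)=(2,2)$, we also have $(g',r')\ne(2,2)$. So we may assume $r'\le r$. Then
\begin{equation}\label{eq:bound}
(2r'-1)(g'-1)=(n-1)\frac{2r'-1}{r'^2}\ \ge\ (n-1)\frac{2r-1}{r^2}\ \ge\ 2r-1 .
\end{equation}
The bundle $K^r$ is very ample, since its degree is at least $2g+1$. The map $\Phi$ sends $F_0$ homeomorphically onto the fibre $F':=F'_{\varphi(0)}$. We shall not need to know which fibre this is.

Call a sequence $b_k\to0$ \emph{admissible} if the curves $S_{b_k}$ and $S'_{\varphi(b_k)}$ are reduced, and their ramification cycles converge. We denote the limits by $R$ and $R'$. The cycle $R$ is a divisor on $C$, and $R'$ lies on $S'_{\varphi(0)}$.

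If $S_b$ is reduced, then \emph{there is an admissible sequence with $R=\Delta(b)$.} Indeed, the scaling $\e\cdot b$, which multiplies the component in $H^0(K^i)$ by $\e^i$, does not change $\Delta(b)$. Choose $c_k\to b$ such that $b_k=\frac1k\cdot c_k$ lies in the dense open set where both spectral curves are reduced, and pass to a subsequence. Taking $\chi_b=t^r+\beta$, we see that $|R|$ can be the zero set of any nonzero $\beta\in H^0(K^r)$.

If $p\in F_0$ and $\Phi(p)$ are both good, then Lemma \ref{l:sheets}(a) and Theorem \ref{t:local}(c) give, for every admissible sequence,
\begin{equation}\label{eq:key}
p\text{ has an active point in }|R|\iff\Phi(p)\text{ has an active point in }|R'|.
\end{equation}
We say that $x\in C$ \emph{matches} $\xi'\in S'_{\varphi(0)}$ if, for every admissible sequence, $x\in|R|$ holds exactly when $\xi'\in|R'|$. Two distinct points of $C$ cannot match the same $\xi'$, because some $\beta$ vanishes at one and not at the other.

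\medskip
\noindent{\bf Step 1.} \emph{Good points with good images.}

Fix $x_0\in C$ and another point $x_*$. Let $\ell\equiv-d\pmod r$, with $1\le\ell\le r$. Let $W\subset S_0$ be the union of the reduced point $x_0$ and the subscheme of length $\ell-1$ of the fibre $\pi^{-1}(x_*)$ supported at $x_*$. If $\ell=r$ and $g=2$, then $r\ge3$, and the second part is not contained in any graph. So Lemma \ref{l:stable} gives a good point $p_0\in F_0$. Its active points are $x_0$ and, if $\ell>1$, the point $x_*$. Moreover
\[
m(p_0)=r\binom r{\ell-1}\le r\,2^{r-1}<2^{2r-1}.
\]

Let $\Omega$ be a small neighbourhood of $p_0$ in $F_0$, as in Theorem \ref{t:local}(b), on which $m$ is constant. The open subset $\Phi(\Omega)$ of $F'$ contains a plain point, and this point has multiplicity $m(p_0)$. By \eqref{eq:bound} and Lemma \ref{l:dense}(b) it is generically regular. By Lemma \ref{l:dense}(a), $\Phi(\Omega)$ contains a good point.

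Using Theorem \ref{t:local}(b) on both sides, we replace $\Omega$ by a smaller nonempty open set with the following properties.
\begin{itemize}
\item $\Omega=V\times G$, where $V\subset C$ is a disc inside any prescribed neighbourhood of $x_0$, and $G$ is a polydisc of dimension $n-1$.
\item The first active point of $(x,y)\in\Omega$ is $x$. The second one, if present, is given by a coordinate of $y$.
\item $\Phi(\Omega)$ consists of good points, and their active points $(\xi_1',\dots,\xi_s')$ define a submersion on it.
\end{itemize}

\medskip
\noindent{\bf Step 2.} \emph{There are a dense open set $U\subset C$ and a continuous injective map $\sigma:U\to S'_{\varphi(0)}$ such that each $x\in U$ matches $\sigma(x)$.}

For $x\in V$, choose an admissible sequence with $x\in|R|$. By \eqref{eq:key}, $G$ is covered by the finitely many closed sets
\[
\{y\mid\xi_i'(\Phi(x,y))=\zeta\},\qquad 1\le i\le s,\quad\zeta\in|R'|.
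\]
One of them has an interior point. Fix a countable base of polydiscs $G_1,G_2,\dots$ of $G$. We have shown that $V$ is covered by the closed sets
\[
\{x\mid \xi_i'\circ\Phi\text{ is constant on }\{x\}\times G_j\}.
\]
By Baire's theorem one of these contains a disc. After shrinking $V$ and $G$ and renumbering, we have $\xi_1'(\Phi(x,y))=\sigma(x)$ on $\Omega$, for a continuous map $\sigma$ on $V$.

Let us check that $x$ matches $\sigma(x)$. Take any admissible sequence. Suppose first that $\sigma(x)\in|R'|$. Choose $y$ so that the second active point of $(x,y)$, if present, is not in $|R|$. Then \eqref{eq:key} gives $x\in|R|$.

Suppose next that $x\in|R|$. The map $\Phi$ sends $\{x\}\times G$ injectively into the manifold $\{\xi_1'=\sigma(x)\}$, which has the same dimension. By invariance of domain, the image is open in this manifold. Since $(\xi_1',\dots,\xi_s')$ is a submersion, the image contains a point at which none of $\xi_2',\dots,\xi_s'$ belongs to $|R'|$. Then \eqref{eq:key} gives $\sigma(x)\in|R'|$.

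So every nonempty open subset of $C$ contains a disc with a continuous matching. Let $U$ be the union of a maximal family of disjoint such discs. It is dense, and the resulting map $\sigma$ is injective, as noted before Step 1.

\medskip
\noindent{\bf Step 3.} \emph{We have $r'=r$, and $\tau:=\pi'\circ\sigma$ satisfies the hypotheses of Lemma \ref{l:rigid}.}

Let $D=\divi\beta\in|rK|$ be reduced and supported in $U$; such divisors exist. Choose $\alpha\in H^0(K^{r-1})$ without zeros on $D$. The discriminant of $t^r+\e\alpha t+\beta$ is
\[
c_1\beta^{r-1}+c_2\,\e^r\alpha^r,
\]
with nonzero constants $c_1,c_2$. For small $\e\ne0$, its divisor $D_\e$ has $r-1$ distinct points near each point of $D$. So $D_\e$ consists of $e$ distinct points of $U$, and it tends to $(r-1)D$ as $\e\to0$.

Take an admissible sequence with $R=D_\e$. By Step 2, the cycle $R'$ contains the $e$ distinct points of $\sigma_*D_\e$. Hence $e\le e'$, and \eqref{eq:e} gives $r\le r'$. Therefore $r'=r$, $g'=g$ and $e'=e$. It follows that $R'=\sigma_*D_\e$.

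Consequently $\tau_*D_\e=\pi'_*R'$ is a limit of discriminant divisors, and belongs to $|r(r-1)K'|$. Letting $\e\to0$, we obtain
\[
(r-1)\,\tau_*D\ \in\ |r(r-1)K'| .
\]
The fibres of $\tau$ have at most $r$ points, since $\sigma$ is injective. Lemma \ref{l:rigid}, with $L=K^r$ and $\nu=r-1$, completes the proof. \qed

\section{Hitchin fibrations of the same topological type}

\begin{theorem}\label{t:class}
Let $g,g',r,r'\ge2$ and $(g,r)\ne(2,2)$. The maps $h_{C,r,d}$ and $h_{C',r',d'}$ are topologically equivalent if and only if $r'=r$, $d'\equiv\pm d\pmod r$, and $C'$ is isomorphic to $C$ or to $\overline C$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems \ref{t:curve} and \ref{t:degree}. Conversely, tensoring by a line bundle changes $d$ by any multiple of $r$, and $(E,\theta)\mapsto(E^\vee,\theta^T)$ changes its sign. Neither operation changes the characteristic polynomial. Complex conjugation gives an antiholomorphic equivalence between $h_{C,r,d}$ and $h_{\overline C,r,d}$.
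\end{proof}

\begin{corollary}
Let $(g,r)\ne(2,2)$. Each topological type of $h_{C,r,d}$ occurs for at most two points of the moduli space of curves of genus $g$. If a family of curves over a connected base has a topologically locally trivial family of Hitchin maps, then all its members are isomorphic. \qed
\end{corollary}

So the constancy of the perverse filtration in \cite{dCM} does not come from a topological trivialisation of the maps, over any open set of curves. Likewise, for $r=5$ the Hitchin maps of degrees $1$ and $2$ are not topologically equivalent, although their filtered cohomology rings are isomorphic by \cite{dCMSZ}.

\begin{corollary}\label{c:sl}
For curves of the same genus, Theorem \ref{t:class} also holds for the Hitchin maps $\check h:\check M\to\check B$ of the moduli spaces of trace-free Higgs bundles with fixed determinant of degree $d$.
\end{corollary}

\begin{proof}
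Let $J$ be the Jacobian of $C$. The map
\[
\check M\times J\times H^0(K)\to M,\qquad ((E,\theta),L,\omega)\mapsto(E\otimes L,\theta+\omega),
\]
is the quotient by a free action of the $r$-torsion subgroup of $J$, hence a finite unramified covering. Its composite with $h$ is the product of $\check h$ with the projection $J\times H^0(K)\to H^0(K)$, up to the isomorphism $\check B\times H^0(K)\simeq B$ given by $\chi(t)\mapsto\chi(t-\omega)$. The topological type of this projection depends only on $g$. So an equivalence of $\check h$ with $\check h'$ gives an equivalence of the two composites.

The proofs of Theorems \ref{t:degree} and \ref{t:curve} apply unchanged to finite unramified coverings of $M$ and $M'$. One calls a point plain or good when its image is, and all properties used are local on the source. The converse is proved as in Theorem \ref{t:class}.
\end{proof}

\begin{remark}
For $(g,r)\neq(2,2)$, Thom regularity fails at the general points of a whole component of the nilpotent cone. Let $p\in F_0$ be good, with an active point $x$. If $\ker dh$ tended to $T_pF_0$ along all sequences of regular points converging to $p$, then \eqref{eq:proj} would be unbranched over regular values. Every sequence of regular values tending to $0$ would then split at $p$. But one can choose such a sequence with $x\in|R|$, and it does not split, by Theorem \ref{t:local}(c).
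\end{remark}

\begin{remark}\label{r:open}
For $g=r=2$, the topological type determines $g$ and $r$, since $n=5$, and it determines the parity of $d$ by Theorem \ref{t:degree}. Our argument does not recover the curve. Here $|2K|$ is composed with the hyperelliptic involution, so every homeomorphism $C\to C'$ commuting with the involutions respects all branch divisors. We do not know whether the topological type depends on the curve in this case.
\end{remark}

\end{document}
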